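\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}

\title{A short proof of the $n^3/54$ bound on relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aksoy, Chung, Tait, and Tobin that the largest relaxation time of a random walk on a connected $n$-vertex graph is $(1+o(1))\frac{n^3}{54}$. Equivalently, the smallest normalized Laplacian spectral gap is $(1+o(1))\frac{54}{n^3}$. The proof consists of summing the eigenvalue equation twice and counting the edges in the smaller sign class of an eigenfunction. It needs no information about extremal graphs. The first summation also yields the sharp eigenvalue-diameter inequality of the same authors.
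\end{abstract}

\section{Introduction}

The speed at which a random walk on a graph approaches equilibrium is governed by the spectral gap. It is therefore natural to ask how small this gap can be for a given number of vertices. Aldous and Fill \cite[Problem 6.13]{AF} conjectured the asymptotic answer, and Aksoy, Chung, Tait, and Tobin \cite{ACTT} confirmed it. The purpose of this paper is to give a simpler proof.

Let $G$ be a simple, connected graph on $n\geq 2$ vertices, with adjacency matrix $A$ and diagonal degree matrix $T$. We write $d(x)$ for the degree of $x$. For a set $X$ of vertices, $e(X)$ is the number of edges inside $X$ and $\vol(X)=\sum_{x\in X}d(x)$, and we put $\vol(G)=\vol(V(G))$. The {\it spectral gap} $\lambda_1>0$ is the second smallest eigenvalue of the normalized Laplacian $\mathcal{L}=I-T^{-1/2}AT^{-1/2}$, and the {\it relaxation time} of the random walk on $G$ is $\tau(G)=1/\lambda_1$. By the Rayleigh principle,
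\begin{equation}\label{eq:rayleigh}
\lambda_1=\min_{\substack{g\neq 0\\ \sum_x g(x)d(x)=0}}
\frac{\sum_{xy\in E(G)}(g(x)-g(y))^2}{\sum_x g(x)^2d(x)}.
\end{equation}
A {\it harmonic eigenfunction} for $\lambda_1$ is a nonzero real function $f$ with $(T-A)f=\lambda_1Tf$, that is,
\begin{equation}\label{eq:eigen}
\sum_{y:\,y\sim x}\bigl(f(x)-f(y)\bigr)=\lambda_1f(x)d(x)
\qquad\text{for every vertex } x.
\end{equation}

Landau and Odlyzko \cite{LO} showed that the smallest possible gap has order $n^{-3}$. For graphs of diameter $D$, Chung \cite{Chung} proved $\lambda_1\geq 1/(D\cdot\vol(G))$, while Aldous and Fill \cite{AF} obtained $\tau(G)\leq(1+o(1))\frac{2n^3}{27}$ in general. The best constants in these two inequalities were found in \cite{ACTT}.

\begin{theorem}[Aksoy, Chung, Tait, Tobin \cite{ACTT}]\label{thm:diam}
Every connected graph $G$ of diameter $D\geq 1$ satisfies
\[
\lambda_1\geq\frac{4}{D\cdot\vol(G)}.
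\]
\end{theorem}

\begin{theorem}[Aksoy, Chung, Tait, Tobin \cite{ACTT}]\label{thm:main}
Let $\alpha(n)$ be the least spectral gap, and $\beta(n)=1/\alpha(n)$ the greatest relaxation time, of a simple, connected graph on $n$ vertices. Then
\[
\alpha(n)\sim\frac{54}{n^3}
\qquad\text{and}\qquad
\beta(n)\sim\frac{n^3}{54}.
\]
\end{theorem}

We derive both theorems directly from \eqref{eq:rayleigh} and \eqref{eq:eigen}. Our main concern is Theorem~\ref{thm:main}, which we obtain in the explicit form
\begin{equation}\label{eq:explicit}
\frac{(n-6)^3}{54}\leq\beta(n)\leq\frac{n^3}{54}+2n^2
\qquad(n\geq 6).
\end{equation}
As in \cite{ACTT}, the lower bound comes from the following graph, which was already considered in \cite{AF,LO}.

\begin{definition}
The double kite $DK(r,s)$ is obtained from a path $p_0,p_1,\dots,p_{s+1}$ and two disjoint copies of $K_r$ by identifying $p_0$ with a vertex of the first copy and $p_{s+1}$ with a vertex of the second. It has $2r+s$ vertices.
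\end{definition}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{ACTT}, which has three stages. First, an optimization problem is solved by Lagrange multipliers and induction, and is used to bound $\lambda_1$ in terms of the volumes of the two sign classes of $f$. Second, since these volumes include the edges between the classes, the Rayleigh quotient is recomputed after an edge deletion to show that, in an extremal graph, all such edges are bridges. Third, the remaining edges are counted with the help of a shortest path.

We keep the count from the third stage and do without the other two. In place of the first, we sum \eqref{eq:eigen} over a superlevel set of $f$. The second becomes unnecessary once we sum \eqref{eq:eigen} over a sign class, because the edges leaving the class then appear with a favorable sign and can be discarded, however many there are. Moreover, only the smaller class has to be examined.

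\begin{remark}
The individual tools are classical. Passing to the smaller sign class is the usual first step in proving Cheeger's inequality \cite{Alon,Chung}, and the study of one nodal domain at a time was developed for graphs by Friedman \cite{Friedman}. Summing the eigenvalue equation over one side of a cut is a familiar device in the theory of Laplacian eigenvectors begun by Fiedler \cite{Fiedler}. In electrical language (see \cite{LP}), Lemma~\ref{lem:edge} below is the fact that no edge carries more than the total current entering a network. Our contribution is the observation that these tools suffice for the sharp constant $54$.
\end{remark}

Two related problems listed in \cite{ACTT} are the subject of recent preprints. Zhu \cite{Zhu} and, independently, Abdi and Ghorbani \cite{AG} proved the conjecture of Aldous and Fill on the relaxation time of regular graphs. Liu, Tait, and Wang \cite{LTW} proved that a double kite minimizes the adjacency spectral gap when $n$ is large.

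Section~\ref{sec:diam} contains our one lemma, together with the deduction of Theorem~\ref{thm:diam}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} from the lemma alone, and Section~\ref{sec:problems} records two questions.

\section{Proof of Theorem \ref{thm:diam}}\label{sec:diam}

Let $f$ be a harmonic eigenfunction for $\lambda_1$. Summing \eqref{eq:eigen} over all vertices gives $\sum_x f(x)d(x)=0$, so $f$ takes both signs. Put
\[
P=\{x: f(x)>0\},
\qquad
F=\sum_{x\in P}f(x)d(x)>0.
\]

\begin{lemma}\label{lem:edge}
For any two vertices $u$ and $v$,
\[
f(v)-f(u)\leq\lambda_1F\cdot\dist(u,v).
\]
\end{lemma}

\begin{proof}
By adding along a shortest path, it suffices to treat adjacent $u$ and $v$ with $f(v)>f(u)$. Sum \eqref{eq:eigen} over $U=\{x: f(x)\geq f(v)\}$. On the left, the two terms from each edge inside $U$ cancel, and each edge leaving $U$ contributes a positive term. One of these terms is $f(v)-f(u)$, so
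\[
f(v)-f(u)\leq\lambda_1\sum_{x\in U}f(x)d(x)\leq\lambda_1F. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
Let $N=V(G)\setminus P$, so that $\sum_{x\in N}f(x)d(x)=-F$. By averaging, $\max f\geq F/\vol(P)$ and $\min f\leq -F/\vol(N)$. Lemma~\ref{lem:edge} now gives
\[
\lambda_1D\geq\frac{\max f-\min f}{F}
\geq\frac{1}{\vol(P)}+\frac{1}{\vol(N)}
\geq\frac{4}{\vol(G)}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with the double kite, using the test function of \cite{ACTT}.

\begin{claim}\label{claim:kite}
Let $n\geq 6$, $r=\lfloor n/3\rfloor$, and $s=n-2r$. Then
\[
\tau(DK(r,s))\geq\frac{(n-6)^3}{54}.
\]
\end{claim}

\begin{proof}
Let $g=1$ on the first clique, $g=-1$ on the second, and $g(p_i)=1-\frac{2i}{s+1}$ on the path. By symmetry, $\sum_x g(x)d(x)=0$. In \eqref{eq:rayleigh} the numerator equals $\frac{4}{s+1}$ and the denominator is at least $2r(r-1)$. Hence $\tau\geq\frac12 r(r-1)(s+1)$, and each of $r$, $r-1$, and $s+1$ is at least $\frac{n-6}{3}$.
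\end{proof}

We turn to the matching bound for all graphs.

\begin{claim}\label{claim:all}
Every simple, connected graph $G$ on $n\geq 2$ vertices satisfies
\[
\tau(G)\leq\frac{n^3}{54}+2n^2.
\]
\end{claim}

\begin{proof}
Let $f$, $P$, and $F$ be as in Section~\ref{sec:diam}. Choose the sign of $f$ so that $k=|P|\leq n/2$, and scale $f$ so that its maximum is $f(v)=1$. Let $u$ be a vertex outside $P$ nearest to $v$, and let $\ell=\dist(u,v)$. As $f(u)\leq 0$, Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:one}
\lambda_1F\geq\frac1\ell.
\end{equation}

Next, write \eqref{eq:eigen} as $(1-\lambda_1)f(x)d(x)=\sum_{y\sim x}f(y)$ and sum over $x\in P$. Since $f\leq 1$ on $P$ and $f\leq 0$ elsewhere,
\begin{equation}\label{eq:two}
(1-\lambda_1)F=\sum_{x\in P}\ \sum_{y:\,y\sim x}f(y)\leq 2e(P).
\end{equation}

To bound $e(P)$, take a shortest path from $v$ to $u$, and let $S$ consist of its $\ell$ vertices other than $u$. By the choice of $u$, we have $S\subseteq P$. No vertex has more than three neighbors in $S$, since any two of its neighbors are at most two steps apart on a shortest path. Thus at most $3k$ edges inside $P$ meet $S$. The other edges inside $P$ join pairs of the $k-\ell$ vertices of $P\setminus S$, so
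\begin{equation}\label{eq:three}
2e(P)\leq(k-\ell)^2+6k.
\end{equation}

Combining \eqref{eq:one}, \eqref{eq:two}, and \eqref{eq:three}, we obtain
\[
\tau(G)-1=\frac{(1-\lambda_1)F}{\lambda_1F}
\leq 2e(P)\,\ell
\leq\ell(k-\ell)^2+6k\ell
\leq\frac{4k^3}{27}+6k^2,
\]
where the last step uses $\ell\leq k$ and the AM-GM inequality for $2\ell$, $k-\ell$, $k-\ell$. Since $k\leq n/2$, it follows that $\tau(G)\leq\frac{n^3}{54}+\frac{3n^2}{2}+1\leq\frac{n^3}{54}+2n^2$.
\end{proof}

Claims~\ref{claim:kite} and~\ref{claim:all} give \eqref{eq:explicit}. This proves Theorem~\ref{thm:main} and shows that the double kites of Claim~\ref{claim:kite} are asymptotically extremal.

\section{Problems and remarks}\label{sec:problems}

In the proof above, the constant arises as
\[
\frac{n^3}{54}=\frac{4}{27}\Bigl(\frac n2\Bigr)^3.
\]
Brightwell and Winkler \cite{BW} showed that the largest hitting time in a graph on $k$ vertices is $(1+o(1))\frac{4k^3}{27}$, attained by a lollipop whose clique has about $2k/3$ vertices. Although we did not use their theorem, it matches the picture here: each half of $DK(\frac n3,\frac n3)$ is such a lollipop on about $n/2$ vertices. We close with two questions that our argument does not answer.

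\begin{itemize}
\item By \eqref{eq:explicit}, the ratio $\bigl(\beta(n)-\frac{n^3}{54}\bigr)/n^2$ is bounded. Does it converge, and if so, to what limit? We have not tried to optimize the term $2n^2$.

\item Is every graph attaining $\alpha(n)$ a double kite once $n$ is large? This question was raised in \cite{ACTT} and, to our knowledge, is still open.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AG}
M.~Abdi and E.~Ghorbani, {\it Graphs with minimum algebraic connectivity I: Proofs of Aldous--Fill and Guiduli--Mohar conjectures}, arXiv:2609.26699, 2026.

\bibitem{ACTT}
S.~G. Aksoy, F.~Chung, M.~Tait, and J.~Tobin, {\it The maximum relaxation time of a random walk}, Adv. in Appl. Math., 101 (2018), pp.~1--14; arXiv:1804.05500.

\bibitem{AF}
D.~Aldous and J.~A. Fill, {\it Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.

\bibitem{Alon}
N.~Alon, {\it Eigenvalues and expanders}, Combinatorica, 6 (1986), pp.~83--96.

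\bibitem{BW}
G.~Brightwell and P.~Winkler, {\it Maximum hitting time for random walks on graphs}, Random Structures Algorithms, 1 (1990), pp.~263--276.

\bibitem{Chung}
F.~Chung, {\it Spectral Graph Theory}, American Mathematical Society, 1997.

\bibitem{Fiedler}
M.~Fiedler, {\it A property of eigenvectors of nonnegative symmetric matrices and its application to graph theory}, Czechoslovak Math. J., 25 (1975), pp.~619--633.

\bibitem{Friedman}
J.~Friedman, {\it Some geometric aspects of graphs and their eigenfunctions}, Duke Math. J., 69 (1993), pp.~487--525.

\bibitem{LO}
H.~J. Landau and A.~M. Odlyzko, {\it Bounds for eigenvalues of certain stochastic matrices}, Linear Algebra Appl., 38 (1981), pp.~5--15.

\bibitem{LTW}
L.~Liu, M.~Tait, and Y.~Wang, {\it Connected graphs with minimum adjacency spectral gap}, arXiv:2609.37774, 2026.

\bibitem{LP}
R.~Lyons and Y.~Peres, {\it Probability on Trees and Networks}, Cambridge University Press, 2016.

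\bibitem{Zhu}
H.~Zhu, {\it The maximum relaxation time of a random walk on regular graphs}, arXiv:2609.06818, 2026.

\end{thebibliography}

\end{document}
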